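# Context Matching with Dags: One Guess per Context Variable

Claude

*Autonomous unpublished manuscript*

Gascón, Godoy and Schmidt-Schauß proved that context matching on terms represented by directed acyclic graphs (dags) is solvable in polynomial time when the number $k$ of context variables is fixed. We give a short proof of this theorem. The algorithm visits each node of the left-hand sides once, applies no substitution, and guesses one subterm per context variable. For $k\ge1$ it computes all solutions in time $\mathcal O(\mathtt{depth}(G)\,|G|^{k+1})$, where $G$ is the input dag. This improves on the bound that the original analysis yields when all its guesses are counted. The smaller bound printed with the original theorem omits some guesses, and we show that it has to be corrected.

Categories and Subject Descriptors: F.4.1 [**Theory of computation**]: Mathematical Logic; F.4.2 [**Theory of computation**]: Grammars and Other Rewriting Systems

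## 1. INTRODUCTION

Many tasks in symbolic computation amount to solving an equation $s\doteq t$ between terms. When $t$ has no variables, the task is called matching. In *context matching*, the term $s$ may contain variables that stand for contexts, i.e. terms with one hole $[\cdot]$, besides the usual variables that stand for terms. For example, $F(a)\doteq f(a,g(a))$ has the solutions $F\mapsto f([\cdot],g(a))$ and $F\mapsto f(a,g([\cdot]))$. If we add the equation $F(x)\doteq f(a,g(b))$, only the second survives, and it forces $x\mapsto b$.

Context matching is NP-complete [Schmidt-Schauß and Schulz 1998]. It is polynomial when all occurrences of each context variable have the same argument [Schmidt-Schauß and Stuber 2004]. It is also polynomial for a fixed number of context variables, since one can try all contexts occurring in $t$. That argument breaks down when terms are given as dags. If $t_0=a$ and $t_{j+1}=f(t_j,t_j)$, then $F(a)\doteq t_h$ has a dag of size $\mathcal O(h)$ and $2^h$ solutions.

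Nevertheless, for a fixed number of context variables, a representation of all solutions can be computed from dags in polynomial time. This is the main result of [Gascón et al. 2008], and it is Theorem 3.19 of the extended paper [Gascón et al. 2010], whose arXiv text we refer to throughout. The proof there uses ten inference rules, which instantiate variables by extending a tree grammar. Four of them eliminate context variables, according to how their occurrences are nested. The proof also needs invariants on the shape of the grammar and of the equations, an argument about cycles of context variables to show that some rule applies, and a record of treated equations to avoid exponential runs. We know of no simpler proof in the literature. Later work on dag-compressed patterns [Schmidt-Schauß 2013] treats submatching, which corresponds to a single occurrence of one context variable.

Our proof leaves context variables uninstantiated. At the first occurrence of $F$ we guess the value of its *argument*. Every later occurrence of $F$, nested or not, is then handled without guessing. Two ingredients come from Gascón et al.: the sets $\mathtt{Contexts}(v,u)$ used to represent solutions, and the observation behind their Lemma 3.3, that the hole of a context shared by two different terms lies on the path along which they differ. They locate the hole by guessing its depth, whereas we locate it by the argument already guessed. Processing a dag from its roots downwards is a standard technique [Paterson and Wegman 1978].

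The complete proof is in Section 3 (see Theorem 3.6) and relies on no external result. It differs from the original statement in the explicit running time, which is printed there as
$$\mathcal O(\mathtt{depth}(G)^{k+1}\,|G|^2\log|G|).\tag{1}$$
We obtain (1) only in special cases, because it is not correct in general. Section 4 shows that for $k\ge3$ the output alone can exceed (1). It also shows that, under the Exponential Time Hypothesis, no algorithm meets (1) for all $k$, even for the decision problem. The separate results of Gascón et al. on singleton tree grammars are not considered here.

## 2. PRELIMINARIES

Terms are built from function symbols $f,g,a,b,\dots$ of fixed arities, first-order variables $x,y$ of arity 0, and context variables $F$ of arity 1. A term is *ground* if it has no variables. Positions are sequences of argument numbers, $\lambda$ is the empty position, and $t|_p$ is the subterm of $t$ at position $p$.

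A *context* $C$ is a term with exactly one occurrence of the extra constant $[\cdot]$. The position of this hole is $\mathtt{hp}(C)$, and $C[u]$ is the result of filling it with $u$. Clearly, $C[u]=C[u']$ implies $u=u'$. By comparing sizes, $C[u]=u$ holds exactly when $C=[\cdot]$. For ground terms $u,v$ we write
$$\mathtt{Contexts}(v,u)=\{C\mid C[u]=v\}.$$
This set is non-empty exactly when $u$ is a subterm of $v$. Each of its members is determined by its hole position.

A *substitution* $\sigma$ maps first-order variables to terms and context variables to contexts. It extends to terms by $\sigma(f(s_1,\dots,s_m))=f(\sigma(s_1),\dots,\sigma(s_m))$ and $\sigma(F(s))=\sigma(F)[\sigma(s)]$. It *solves* an equation $s\doteq v$, with $v$ ground, if $\sigma(s)=v$. The values of a solution on the variables of $s$ are necessarily ground. Hence we consider only ground substitutions, defined on the variables of the instance.

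### 2.1 Terms represented by dags

*Definition* 2.1. A *dag* $G$ is a non-recursive grammar with one rule $A\to\alpha(A_1,\dots,A_m)$ for each non-terminal $A$, where $\alpha$ is a function symbol or variable of arity $m$. Each non-terminal generates one term. Such a rule has size $m+2$, and $|G|$ is the sum of the sizes of the rules. We write $\mathtt{depth}(G)$ for one plus the largest height of a generated term.

*Definition* 2.2. An instance of *$k$-context matching with dags* consists of a dag $G$ and a set $\Delta$ of equations between its non-terminals. The right-hand sides generate ground terms, and the left-hand sides contain at most $k$ different context variables. A *solution* is a substitution that solves all the equations between the generated terms.

Running times refer to a RAM with words of logarithmic length. Arities need not be bounded.

We may assume that different non-terminals generate different terms. To achieve this, scan the rules bottom-up, replace the arguments by their representatives, and compare each rule with those already kept. This takes time $\mathcal O(|G|^2)$. From now on we identify non-terminals with their terms, so that testing equality and taking an argument cost constant time. We may also assume $|\Delta|\le|G|$, since two different equations with the same left-hand side have no common solution.

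Let $S$ be the set of subterms of the left-hand sides of $\Delta$, and $T$ the set of subterms of its right-hand sides. Both have at most $|G|$ elements. Let $d=\mathtt{depth}(G)$, and let $n\le|G|$ be the largest number of different subterms of a single right-hand side.

## 3. A SHORT PTIME ALGORITHM FOR $K$-CONTEXT MATCHING WITH DAGS

Subsection 3.1 proves the one combinatorial fact that we need. Subsection 3.2 applies it to the set of values still allowed for a context variable. Subsection 3.3 presents the algorithm in non-deterministic form and proves it correct, and Subsection 3.4 bounds the cost of trying all guesses.

### 3.1 Inferring the Second Argument

LEMMA 3.1. *Let $u,v,v'$ be ground terms with $v\ne v'$. There is at most one pair $(C,u')$ such that $C[u]=v$ and $C[u']=v'$.*

PROOF. We use induction on the size of $v$. If $u=v$, then $C=[\cdot]$ and $u'=v'$. Otherwise, $C$ has the form $f(t_1,\dots,t_{i-1},C',t_{i+1},\dots,t_m)$. Then $v$ and $v'$ both have root $f$, and both have $t_j$ as their $j$-th argument for every $j\neq i$. Since $v\ne v'$, the index $i$ is the only one with $v|_i\ne v'|_i$. Hence $f$, $i$ and the $t_j$ are determined by $v$ and $v'$. Moreover, $C'[u]=v|_i$ and $C'[u']=v'|_i$, so $(C',u')$ is unique by the induction hypothesis. □

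The proof also finds the pair. Define $\mathtt{diff}(v,v')=i$ if $v$ and $v'$ have the same root and differ in the $i$-th argument only, and leave it undefined otherwise.

```
Walk(u, v, v'):
  p := λ
  While v ≠ u do:
     i := diff(v, v'); fail if it is undefined
     v := v|i;  v' := v'|i;  p := p·i
  Return (p, v')
```

Fig. 1. Computing the Pair of Lemma 3.1

If the pair $(C,u')$ exists, the procedure in Figure 1 follows the induction and returns $(\mathtt{hp}(C),u')$. Conversely, each iteration removes the same outer layer from both terms, so any returned value describes such a pair. Given a table of $\mathtt{diff}$ on $T\times T$, a call on terms of $T$ takes time $\mathcal O(d)$.

### 3.2 Constraints on Context Variables

*Definition* 3.2. A *constraint* is either the set $\mathtt{Any}$ of all ground contexts, or one of the following sets, where $v\in T$ and $u$ is a subterm of $v$:

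- the set $\mathtt{Contexts}(v,u)$, stored as $(v,u)$;
- a singleton $\{C\}\subseteq\mathtt{Contexts}(v,u)$, stored as $(v,u,\mathtt{hp}(C))$.

Constraints of these two kinds are *anchored* at $(v,u)$. Every constraint is non-empty.

LEMMA 3.3. *Let $K$ be an anchored constraint and let $v'\in T$. At most one term $u'$ satisfies $K\cap\mathtt{Contexts}(v',u')\ne\emptyset$. If there is one, it belongs to $T$ and the intersection is an anchored constraint. Given the table of $\mathtt{diff}$, we can compute both, or report that there is no such term, in time $\mathcal O(d)$.*

PROOF. Let $K$ be anchored at $(v,u)$. If $v'=v$, then every $C\in K$ satisfies $C[u]=v'$. Thus $u'=u$ is the only possibility, and the intersection is $K$.

If $v'\ne v$, then by Lemma 3.1 the only candidate is the pair $(C,u')$ found by $\mathtt{Walk}(u,v,v')$, where $u'$ is a subterm of $v'$. If the walk succeeds and $C\in K$, the intersection is $\{C\}$. Otherwise there is no suitable $u'$. The condition $C\in K$ is automatic when $K=\mathtt{Contexts}(v,u)$. When $K$ is a singleton, it is tested by comparing two hole positions. □

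### 3.3 The Algorithm and Its Correctness

*Definition* 3.4. A *state* consists of a set $E$ of equations $s\doteq v$ with $s\in S$ and $v\in T$, and a constraint $K_F$ for each context variable $F$. Its *solutions* are the substitutions $\sigma$ that solve $E$ and satisfy $\sigma(F)\in K_F$ for all $F$. The state is a *solved form* if all its constraints are anchored and $E$ consists of exactly one equation $x\doteq v_x$ for each first-order variable $x$.

The solutions of a solved form are obtained by mapping each $x$ to $v_x$ and choosing each $\sigma(F)$ independently in $K_F$. In particular, a solved form always has a solution.

This is the representation of Gascón et al., except that they write a single context $C\in\mathtt{Contexts}(v,u)$ as grammar rules. To obtain these rules, copy the rules of $G$ along $\mathtt{hp}(C)$ in $v$ and put the hole at the end. No rule is copied twice, so this costs $\mathcal O(|G|)$ per context variable.

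```
E := Δ;  K_F := Any for every context variable F
For each s in S, in order of non-increasing height, do:
   (Check)      If E has two different equations with
                left-hand side s, fail.
                Let s ≐ v be the equation for s in E.
   (Decompose)  If s = f(s1,...,sm) for a function symbol f:
                   Fail unless v has the form f(v1,...,vm).
                   Replace s ≐ v by s1 ≐ v1, ..., sm ≐ vm.
   (Narrow)     If s = F(s') for a context variable F:
                   Guess u with K_F ∩ Contexts(v,u) ≠ ∅;
                   fail if there is none.
                   K_F := K_F ∩ Contexts(v,u).
                   Replace s ≐ v by s' ≐ u.
EndFor
Output the current state.
```

Fig. 2. The Matching Algorithm

The algorithm is given in Figure 2. When $s$ is reached, $E$ does contain an equation for $s$. Indeed, $s$ is either a left-hand side of $\Delta$, or an argument of a higher term of $S$ whose treatment created such an equation.

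Narrow also produces a state in the sense of Definition 3.4. If $K_F=\mathtt{Any}$, then $u$ is a subterm of $v$ and the new constraint is $\mathtt{Contexts}(v,u)$. Otherwise Lemma 3.3 applies. In both cases $K_F$ is anchored afterwards.

LEMMA 3.5. *Every run that does not fail outputs a solved form. The solution sets of these outputs partition the set of solutions of $\Delta$.*

PROOF. After $s$ has been treated, no equation for $s$ is created, since all later ones have left-hand sides of smaller height. Thus the final $E$ has one equation for each first-order variable and nothing else. Every context variable has been narrowed at least once, so its constraint is anchored.

The initial state has the same solutions as $\Delta$. It therefore suffices to show that, at each step, the solution set of the current state is the disjoint union of those of its possible successors, where a failing step has no successor. This is clear for Check and Decompose.

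For Narrow, note that $\sigma$ solves $F(s')\doteq v$ if and only if there is a term $u$ with
$$\sigma(s')=u\quad\text{and}\quad\sigma(F)\in\mathtt{Contexts}(v,u).$$
This $u$ is determined by $\sigma$, and it is an available guess whenever $\sigma(F)\in K_F$. Hence each solution of the current state solves exactly one successor. Conversely, each solution of a successor solves the current state. □

As an example, consider $F(F(x))\doteq v$ with $v=f(a,f(a,b))$. The outer occurrence of $F$ guesses a subterm $u$ of $v$ and leaves the equation $F(x)\doteq u$. The inner occurrence has no choice.

- For $u=v$, it gives $F\mapsto[\cdot]$ and $x\mapsto v$.
- For $u=f(a,b)$, the walk takes one step and gives $F\mapsto f(a,[\cdot])$ and $x\mapsto b$.
- For $u=a$ and $u=b$, the walk fails.

### 3.4 Complexity of the Algorithm

We may take $k$ to be the exact number of context variables. We first sort $S$ by height, list the subterms of each $v\in T$, and tabulate $\mathtt{diff}$ on $T\times T$. For a fixed $v$, the list and the row of the table each take time $\mathcal O(|G|)$. So the preparation takes time $\mathcal O(|G|^2)$.

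By Lemma 3.3, Narrow has a choice only when $K_F=\mathtt{Any}$. This happens at most once for each $F$, and the options are then the at most $n$ subterms of $v$. We therefore run the algorithm once for each tuple $(i_F)_F\in\{1,\dots,n\}^k$. The first guess for $F$ takes the $i_F$-th subterm of $v$, and the run fails if $v$ has fewer subterms. A successful run uses every component of its tuple, so each one is produced exactly once.

To bound the cost of one run, store $E$ as a list of right-hand sides for each $s\in S$. Each $s$ is treated once and creates one equation per argument. Thus $\mathcal O(|G|)$ equations appear in total, and all Check and Decompose steps together take time $\mathcal O(|G|)$. There are at most $|G|$ Narrow steps, each taking time $\mathcal O(d)$. Hence a run takes time $\mathcal O(d\,|G|)$. Together with Lemma 3.5, this proves the theorem.

THEOREM 3.6. *Given an instance of $k$-context matching with dags, one can compute at most $n^k$ solved forms whose solution sets partition the set of all solutions, in time*
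$$\mathcal O(|G|^2+n^k\,d\,|G|).$$
*The instance is solvable if and only if at least one solved form is produced. In particular, for every fixed $k\ge1$, all solutions can be computed and solvability can be decided in polynomial time $\mathcal O(\mathtt{depth}(G)\,|G|^{k+1})$.*

## 4. LOWER BOUNDS FOR $K$-CONTEXT MATCHING WITH DAGS

This section explains why Theorem 3.6 does not state the bound (1). Nothing here is needed for its proof.

Section 3.6 of [Gascón et al. 2010] obtains (1) by multiplying the cost $\mathcal O(d\,|G|^2\log|G|)$ of one branch by $d^k$, which counts the guesses of hole depths. However, their rules ElimF2, ElimF3 and ElimF4 also guess a subterm of a right-hand side, as the proof of their Lemma 3.16 makes explicit. With these guesses included, their analysis gives
$$\mathcal O(n^k\,d^{k+1}\,|G|^2\log|G|).$$
This is still polynomial for fixed $k$, and the bound of Theorem 3.6 is smaller. Theorem 3.6 even implies (1) when $k\le1$ or $n=\mathcal O(d)$. In general, (1) cannot be achieved.

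PROPOSITION 4.1. *For all $k,h\ge1$ there is an instance with $k$ context variables, depth $\mathcal O(h)$ and size $\mathcal O(2^h+k)$ whose solutions cannot be covered by fewer than $2^{kh}$ solved forms.*

PROOF. Take a complete binary tree of height $h$ with inner nodes labelled $f$. Replace its leaves by the $2^h$ different terms $g_1(\cdots g_h(a)\cdots)$ with each $g_j\in\{g,g'\}$, and call the result $t$. It has height $2h$ and $\Theta(2^h)$ different subterms, at least $2^h$ of them.

Let $\Delta=\{F_j(x_j)\doteq t\mid1\le j\le k\}$. Every $k$-tuple of subterms of $t$ is the value of $(x_1,\dots,x_k)$ in some solution, while a solved form admits only one such tuple. □

The solved triples of Gascón et al. also fix the value of every first-order variable, so the proposition applies to their output. On these instances (1) equals $\mathcal O(h^{k+2}4^h)$, which is $o(2^{kh})$ for every fixed $k\ge3$.

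A different representation of solutions is unlikely to help, since the obstacle persists for the decision problem. We use the Exponential Time Hypothesis (ETH) in the following form, which is equivalent to the usual one by [Impagliazzo et al. 2001]: for some $\varepsilon>0$, satisfiability of 3-CNF formulas with $M$ clauses cannot be decided in time $\mathcal O(2^{\varepsilon M})$. The reduction uses the familiar device of splitting an instance into $k$ blocks and tabulating each block (cf. [Chen et al. 2006]).

PROPOSITION 4.2. *Suppose that, for every fixed $k$, solvability of $k$-context matching with dags can be decided in time $\mathcal O(\mathtt{depth}(G)^{e_k}|G|^{c_k})$, where $e_k$ is arbitrary and $c_k/k\to0$. Then ETH is false.*

PROOF. We may assume $c_k\ge1$. Fix $k$, and split a 3-CNF formula with $M\ge k$ clauses into $k$ non-empty blocks of at most $\lceil M/k\rceil$ clauses. Regard the propositional variables as first-order variables, and the truth values $0,1$ as constants. If block $j$ has the variables $y_1,\dots,y_q$, where $q\le3\lceil M/k\rceil$, put
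$$s_j=g(f(y_1,f(y_2,\dots f(y_q,0)\dots))).$$
List the assignments $\beta$ to these variables that satisfy the block, and reject if there is none. Let $t_j$ be a balanced binary $f$-tree with the terms $\beta(s_j)$ in place of its leaves. These terms are the only subterms of $t_j$ with root $g$.

Consequently, $\{F_j(s_j)\doteq t_j\mid1\le j\le k\}$ is solvable if and only if one assignment satisfies all blocks. This instance has depth $\mathcal O(M)$ and size $\mathcal O(M\,8^{M/k})$. Satisfiability is thus decided in time $M^{\mathcal O(1)}\,8^{c_kM/k}$. Given $\varepsilon>0$, choose $k$ with $3c_k/k<\varepsilon$. □

The bound (1) satisfies the hypothesis with $c_k=3$.

## 5. CONCLUSION AND FURTHER WORK

Context matching with dags is polynomial for a fixed number of context variables because the value of one argument of a context variable, together with the value of that occurrence, leaves no choice at its other occurrences. One pass over the dag therefore suffices, with one guess per context variable. The resulting exponent of $|G|$ is linear in $k$, which is unavoidable under ETH.

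Lemma 3.1 does not depend on how terms are represented. With singleton tree grammars, however, a term can have exponentially many different subterms, so the guesses can no longer be enumerated. Whether a fixed number of context variables gives a polynomial algorithm in that setting is not settled by this method.
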